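# A short construction of large self-similar Navier–Stokes flows with Besov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw and Tsai proved that every self-similar or discretely self-similar divergence-free datum in $\dot B^{3/p-1}_{p,\infty}(\mathbb R^3)$, $3<p<6$, generates a Navier–Stokes flow with the same symmetry. We give a short proof of their full theorem from textbook facts. The solution is built without splitting the datum. We subtract a test field from the profile of the heat flow, solve a small forced problem by contraction, and cancel the force by a finite-energy correction. The construction treats both symmetries at once and works for all $3<p<\infty$.

## 1. Introduction

Consider the Navier–Stokes equations
$$
\partial_tv-\Delta v+\operatorname{div}(v\otimes v)+\nabla\pi=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^3\times(0,\infty).\tag{NS}
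$$
Fix either $\Lambda=(0,\infty)$, the *self-similar* (SS) case, or $\Lambda=\lambda^{\mathbb Z}$ with $\lambda>1$, the *discretely self-similar* (DSS) case. A field is **invariant** if $f(x,t)=\mu f(\mu x,\mu^2t)$ for all $\mu\in\Lambda$. For initial data the variable $t$ is omitted. We abbreviate $\dot B=\dot B^{3/p-1}_{p,\infty}(\mathbb R^3)$ and write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$.

**Theorem.** *Let $3<p<\infty$, and let $v_0\in\dot B$ be divergence free and invariant.*

**(A)** *There are an invariant field $v$ and a pressure $\pi$ that solve (NS) in the sense of distributions, with $v(t)\to v_0$ in distributions as $t\to0$.*

**(B)** *Suppose $p<6$. For every $\delta>0$, this same solution and its datum split into invariant divergence-free fields, $v=a+b$ and $v_0=a_0+b_0$, as follows. We have $|a_0(x)|\le C/|x|$, so $a_0\in L^3_w$. We have $\|b_0\|_{\dot B}<\delta$, and $b$ is the small mild solution of (NS) with datum $b_0$. For all $t>0$,*
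$$
\|a(t)-e^{t\Delta}a_0\|_2\le Ct^{1/4},\tag{1}
$$
$$
\int_0^t\|a(\tau)-e^{\tau\Delta}a_0\|_r^q\,d\tau\le C_r\,t^{q/4}\qquad\Big(2<r\le6,\ \ \frac3r+\frac2q=\frac32\Big),\tag{2}
$$
$$
\|b(t)-e^{t\Delta}b_0\|_r\le C_{p,r}\|b_0\|_{\dot B}^2\,t^{-\frac12+\frac3{2r}}\qquad\Big(\frac p2\le r<\frac{3p}{6-p}\Big).\tag{3}
$$
*The constants $C$ and $C_r$ may depend on $p,\Lambda,v_0,\delta$. The constant $C_{p,r}$ depends only on $p$ and $r$.*

For $p<6$ this contains Theorems 1.3 and 1.4 of Bradshaw and Tsai [6], the main results of that paper.

### Previous results

Small invariant data in $\dot B$ were treated by Cannone and Planchon [10]. The first large SS solutions are due to Jia and Šverák [13], and Tsai [15] adapted their method to the DSS case. Bradshaw and Tsai [4] treated all invariant data in $L^3_w$. The results for $L^2_{\rm loc}$ data [8, 11] do not cover $\dot B$, by [6, Lemma 6.2].

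I know of two routes to large data in $\dot B$.

* Bradshaw and Tsai [6] first split $v_0=a_0+b_0$, solve (NS) for $b_0$, and then rerun the construction of [4] for a perturbed system. This requires $p<6$. Their survey [7] follows the same route and adds the local energy inequality.
* Albritton and Barker [1, Theorem 1.12] obtain existence for all $3<p<\infty$. They approximate $v_0$ by invariant $L^3_w$ data and invoke the existence theorem of [4]. They then pass to the limit using their weak-$*$ stability theory of global weak Besov solutions.

The pointwise bound on $a_0$ in the DSS case was deduced from the splitting lemma of [6] by Bradshaw and Phelps [3, Lemma 3.2].

### What is new

The main contribution is the proof. It rests on the observation that **a large invariant datum is attained by a small solution of a forced problem, whose force is a test field in similarity variables**.

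Indeed, $e^{t\Delta}v_0$ is close in Kato's norm to a field $g$ whose profile is a test field. We run Kato's contraction with $e^{t\Delta}v_0-g$ in place of $e^{t\Delta}v_0$. Since $g(t)\to0$ as $t\to0$, the resulting solution carries the whole datum $v_0$. All roughness and slow decay have then been dealt with, and only the force created by $g$ remains to be cancelled.

The table compares this with [6].

| Ingredient of [6] | In this paper |
|---|---|
| Splitting of DSS data by $\lambda$-adic Littlewood–Paley theory (Lemmas 2.1, 2.2) | No splitting in (A); one formula, (13), in (B) |
| Splitting of SS data by Besov spaces on the sphere and Cannone's lemma (Lemmas 5.1, 5.2) | The same formula |
| Heat profiles of $L^3_w$ data, and their cut-off with a nonlocal divergence correction (Lemmas 3.4, 4.1, imported from [4]) | Density of test fields in $L^p$ |
| Koch–Tataru $L^\infty$ bounds and smoothness of the small solution | Not used |
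| Two Galerkin constructions, with slowly decaying sources that force $p<6$ | One construction, with a test field as source |

Unlike [1], we use no earlier large-data existence theorem, no higher Picard iterates and no stability theory. We do not prove the local energy inequality obtained in [1, 7]; it is not part of the theorem of [6]. As a by-product, Section 5 covers rotated self-similar data, a case left open in [7, §4.4].

Several ingredients are borrowed. The contraction is Kato's [14, 10]. Adding a finite-energy correction to a small solution goes back to C. P. Calderón [9]. The Galerkin–Brouwer argument in similarity variables comes from [4], as does the idea of making a background profile small by removing its core. Formula (13) is a version of A. P. Calderón's reproducing formula.

## 2. Notation and standard facts

Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\mathbb R^3)$, and let $L^r_\sigma$ be the space of divergence-free fields in $L^r$. Write $\mathbb P$ for the Leray projection and $(\cdot,\cdot)$ for the $L^2$ pairing. Put $\gamma_r=\frac12-\frac3{2r}$. All spatial Lebesgue exponents lie in $(1,\infty)$.

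We use the fixed point theorems of Banach and Brouwer, the Gagliardo–Nirenberg–Sobolev inequalities, the energy inequality for the heat equation, and the following three facts.

* **(F1)** The Riesz transforms $R_j$, and hence $\mathbb P$, are bounded on $L^r$. For $m\le r$ we have $\|\nabla^ke^{t\Delta}f\|_r\le Ct^{-\frac k2-\frac32(\frac1m-\frac1r)}\|f\|_m$.
* **(F2)** $\mathcal V$ is dense in $L^r_\sigma$ [12, Chapter III].
* **(F3)** $\dot B$ consists of the tempered distributions $f$ with $\sup_{t>0}t^{\gamma_p}\|e^{t\Delta}f\|_p<\infty$, and this supremum is an equivalent norm [2, Theorem 2.34].

**Profiles.** The *profile* $F$ of a field $f$ is defined by
$$
f(x,t)=t^{-1/2}F(y,s),\qquad y=x/\sqrt t,\quad s=\log t .
$$
The profiles of $g,h,u,w$ are denoted by $G,H,U,W$. We have
$$
(\partial_t-\Delta)f=t^{-3/2}(\partial_s+A)F,\qquad A=-\Delta-\tfrac12-\tfrac12\,y\cdot\nabla .
$$
In the DSS case, *periodic* means periodic in $s$ with period $T=2\log\lambda$. In the SS case, *periodic* means independent of $s$, and we put $T=1$. In both cases a field is invariant exactly when its profile is periodic.

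Let $X_r$ be the Banach space of invariant $f\in C((0,\infty);L^r_\sigma)$, with norm
$$
\|f\|_{X_r}=\sup_{t>0}t^{\gamma_r}\|f(t)\|_r=\sup_s\|F(s)\|_r .
$$
Dilations are strongly continuous on $L^r$, so $f\in X_r$ exactly when $F:\mathbb R\to L^r_\sigma$ is continuous and periodic.

Let $\mathcal E$ be the vector space of fields $f$ such that, for some $C$,
$$
\|f(t)\|_2^2+\int_0^t\|\nabla f(\tau)\|_2^2\,d\tau\le Ct^{1/2}\qquad\text{for all }t>0.
$$
The left side equals $t^{1/2}\|F(\log t)\|_2^2+\int_{-\infty}^{\log t}e^{s/2}\|\nabla F\|_2^2\,ds$. Summing a geometric series shows that
$$
f\in\mathcal E\quad\text{whenever $F$ is periodic and}\quad\sup_s\|F(s)\|_2^2+\int_0^T\|\nabla F\|_2^2\,ds<\infty .\tag{4}
$$

**Kato's contraction.** Put
$$
B(f_1,f_2)(t)=-\int_0^te^{(t-\tau)\Delta}\,\mathbb P\operatorname{div}(f_1\otimes f_2)(\tau)\,d\tau .
$$
This operator commutes with the scaling, and
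$$
B:X_{r_1}\times X_{r_2}\to X_r\ \text{ is bounded if }\quad\frac1m:=\frac1{r_1}+\frac1{r_2}<1\quad\text{and}\quad0\le\frac1m-\frac1r<\frac13 .\tag{5}
$$
Indeed, for $f_1,f_2$ of norm one, Hölder's inequality and (F1) give
$$
\|B(f_1,f_2)(t)\|_r\le C\int_0^t(t-\tau)^{-\frac12-\frac32(\frac1m-\frac1r)}\,\tau^{-1+\frac3{2m}}\,d\tau=C't^{-\gamma_r}.
$$
Continuity in $t$ follows by substituting $\tau=t\theta$ and using dominated convergence.

Since $p>3$, the map $B:X_p\times X_p\to X_p$ is bounded, say by $\kappa$. If $\|f\|_{X_p}<1/(4\kappa)$, then $w\mapsto f+B(w,w)$ is a contraction of the closed ball of radius $2\|f\|_{X_p}$. So there is a unique $w\in X_p$ with
$$
w=f+B(w,w),\qquad\|w\|_{X_p}\le2\|f\|_{X_p}.\tag{6}
$$

## 3. Proof of (A)

Let $h(t)=e^{t\Delta}v_0$. By (F3), $h\in X_p$.

### Step 1. Subtract a test field

**Lemma.** *For every $\varepsilon>0$ there is $g\in X_p$ with $\|h-g\|_{X_p}\le\varepsilon$ whose profile $G$ is smooth and vanishes for $y$ outside a fixed ball.*

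*Proof.* The profile $H:\mathbb R\to L^p_\sigma$ is continuous and periodic. Choose a finite smooth periodic partition of unity $(\theta_j)$ and points $s_j$ such that $\|H(s)-H(s_j)\|_p\le\varepsilon/2$ on $\operatorname{supp}\theta_j$. In the SS case take the single function $\theta_1=1$. By (F2) there are $\phi_j\in\mathcal V$ with $\|H(s_j)-\phi_j\|_p\le\varepsilon/2$. Put $G(y,s)=\sum_j\theta_j(s)\phi_j(y)$. ∎

Fix such a $g$ for a small $\varepsilon$. The three smallness conditions imposed on $\varepsilon$, in Steps 2, 3 and 6, depend only on $p$.

### Step 2. Solve the small forced problem

By (6) there is $w\in X_p$ with
$$
w=h-g+B(w,w),\qquad\|w\|_{X_p}\le2\varepsilon .\tag{7}
$$
Since $h$ solves the heat equation,
$$
(\partial_t-\Delta)(w+g)+\mathbb P\operatorname{div}(w\otimes w)=0.\tag{8}
$$

### Step 3. Cancel the force

We look for $v=w+u$. Put $\Phi=(\partial_s+A)G$, which is smooth, periodic and compactly supported in $y$. Let $A^*$ be the formal adjoint of $A$. For $U\in L^2_\sigma$ and $\phi\in\mathcal V$, define
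$$
N(s;U,\phi)=(\Phi(s),\phi)-(U,A^*\phi)+\big(U\otimes U+U\otimes W(s)+W(s)\otimes U,\ \nabla\phi\big).
$$
We shall find a periodic $U$ such that, in distributions on $\mathbb R$,
$$
\frac d{ds}(U(s),\phi)=N(s;U(s),\phi)\qquad\text{for all }\phi\in\mathcal V.\tag{9}
$$

*The energy estimate.* For $U\in\mathcal V$, integration by parts gives
$$
(AU,U)=\|\nabla U\|_2^2+\tfrac14\|U\|_2^2,\qquad(U\otimes U,\nabla U)=0.
$$
Since $2<\frac{2p}{p-2}<6$, the terms of $N(s;U,U)$ containing $W$ are bounded by
$$
2\|W(s)\|_p\,\|U\|_{\frac{2p}{p-2}}\,\|\nabla U\|_2\le C_p\,\varepsilon\|U\|_{H^1}^2 .
$$
Also $(\Phi,U)\le4\|\Phi\|_2^2+\frac1{16}\|U\|_2^2$. Require $C_p\varepsilon\le\frac1{16}$, and choose $M>0$ with $M^2\ge32\sup_s\|\Phi(s)\|_2^2$. Then
$$
N(s;U,U)\le\tfrac18\big(M^2-\|U\|_{H^1}^2\big)\qquad\text{for all }U\in\mathcal V.\tag{10}
$$

*Periodic Galerkin solutions.* For each $R\in\mathbb N$, choose a countable $C^2$-dense subset of the fields in $\mathcal V$ supported in $\{|y|\le R\}$. Enumerate the union of these sets as $\psi_1,\psi_2,\dots$, and let $E_n=\operatorname{span}(\psi_1,\dots,\psi_n)$.

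Define a vector field $N_n$ on $E_n$ by $(N_n(s,U),\phi)=N(s;U,\phi)$ for $\phi\in E_n$. It is polynomial in $U$, and continuous and periodic in $s$. By (10), solutions of $U'=N_n(s,U)$ satisfy
$$
\frac d{ds}\|U\|_2^2\le\tfrac14\big(M^2-\|U\|_{H^1}^2\big).\tag{11}
$$
Hence solutions starting in the ball $D=\{U\in E_n:\|U\|_2\le M\}$ exist for all later times and stay in $D$.

In the DSS case, the time-$T$ map has a fixed point in $D$ by Brouwer's theorem. In the SS case, $N_n$ is independent of $s$ and has a zero in $D$. Otherwise Brouwer's theorem would give a point $U=MN_n(U)/\|N_n(U)\|_2$, at which $\|U\|_2=M$ and $(N_n(U),U)>0$, contradicting (10).

In both cases we obtain a periodic solution $U_n$ in $D$. Integrating (11) over a period, we have
$$
\sup_s\|U_n(s)\|_2\le M,\qquad\int_0^T\|U_n\|_{H^1}^2\,ds\le M^2T.\tag{12}
$$

*The limit.* If $\|U\|_2\le M$ and $\phi$ is supported in $\{|y|\le R\}$, then $|N(s;U,\phi)|\le C_R\|\phi\|_{C^2}$. So for each $j$ the functions $s\mapsto(U_n(s),\psi_j)$, $n\ge j$, are uniformly bounded and uniformly Lipschitz. The $\psi_j$ are dense in $L^2_\sigma$. By the Arzelà–Ascoli theorem, a diagonal subsequence therefore satisfies $U_n(s)\rightharpoonup U(s)$ in $L^2_\sigma$ for every $s$. The limit $U$ is periodic and satisfies (12).

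Let $\rho_\nu$ be a spatial mollifier at scale $\nu$. For fixed $\nu$, we have $\rho_\nu*U_n\to\rho_\nu*U$ pointwise and boundedly. By (12),
$$
\|U_n-\rho_\nu*U_n\|_{L^2(\mathbb R^3\times(0,T))}\le\nu M\sqrt T,
$$
and the same holds for $U$. Hence $U_n\to U$ in $L^2_{\rm loc}(\mathbb R^3\times\mathbb R)$. We may thus pass to the limit in every term, which gives (9) for $\phi=\psi_j$. By $C^2$-density, (9) holds for all $\phi\in\mathcal V$.

Let $u$ be the field with profile $U$, and put $v=w+u$. Then $v$ is invariant and divergence free. By (4), both $u$ and $g$ belong to $\mathcal E$.

### Step 4. The pressure and the initial datum

Take $\phi$ in (9) to be the curl of an arbitrary test field, and return to the variables $(x,t)$. This shows that the distribution
$$
(\partial_t-\Delta)(u-g)+\operatorname{div}(v\otimes v-w\otimes w)
$$
is curl free. Adding (8), we find that $(\partial_t-\Delta)v+\operatorname{div}(v\otimes v)$ is curl free.

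The products $w\otimes w$, $u\otimes w$ and $u\otimes u$ lie in $L^1_{\rm loc}((0,\infty);L^m)$ with $m=\frac p2$, $\frac{2p}{p+2}$ and $3$, respectively. So $\pi=\sum_{i,j}R_iR_j(v_iv_j)$ is well defined, and
$$
Z=(\partial_t-\Delta)v+\operatorname{div}(v\otimes v)+\nabla\pi
$$
is both curl free and divergence free. At each time, a space-time mollification of $Z$ is therefore harmonic and lies in a finite sum of spaces $L^m$ with $m<\infty$. It vanishes by the mean value property. Thus $Z=0$, which is (NS).

Finally, $v-h=(u-g)+B(w,w)$. The first term tends to $0$ in $L^2$ as $t\to0$, because it lies in $\mathcal E$. By (F1), the second is a sum of first derivatives of functions whose $L^{p/2}$ norms are at most $C\int_0^t\|w\|_p^2\,d\tau\le Ct^{3/p}$. Hence $v(t)\to v_0$ in distributions. This proves (A). ∎

## 4. Proof of (B)

### Step 5. Split the datum

Let $\eta>0$, and let $\tilde g$ be given by the Lemma with $\|h-\tilde g\|_{X_p}\le\eta$. Define
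$$
a_0=-2\int_0^\infty e^{t\Delta}\Delta\tilde g(t)\,dt,\qquad b_0=v_0-a_0 .\tag{13}
$$
Let $\Gamma_t$ be the heat kernel. The profile of $\tilde g$ is smooth, periodic and compactly supported in $y$, so its Laplacian is bounded by $C\Gamma_1(y)$. This says that $|\Delta\tilde g(t)|\le C\Gamma_t$. Therefore
$$
|a_0(x)|\le2C\int_0^\infty\Gamma_{2t}(x)\,dt=\frac C{4\pi|x|}.
$$
By Fubini's theorem $a_0$ is divergence free, and the substitution $t\mapsto\mu^2t$ shows that it is invariant. The same then holds for $b_0$. For $r>3$ we also get
$$
\|e^{\tau\Delta}a_0\|_r\le C\int_\tau^\infty\|\Gamma_t\|_r\,dt=C'\tau^{-\gamma_r},
$$
that is,
$$
e^{t\Delta}a_0\in X_r\qquad\text{for all }3<r<\infty.\tag{14}
$$

To see that $b_0$ is small, recall that $\|h(t)\|_p\to0$ as $t\to\infty$. Hence
$$
h(\tau)=-\int_0^\infty\frac d{dt}\,h(\tau+2t)\,dt=-2\int_0^\infty\Delta e^{(\tau+t)\Delta}h(t)\,dt .
$$
By (13), $e^{\tau\Delta}a_0$ is given by the last expression with $\tilde g$ in place of $h$. Subtracting and using (F1) and $0<\gamma_p<1$, we obtain
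$$
\|e^{\tau\Delta}b_0\|_p\le C\eta\int_0^\infty\frac{t^{-\gamma_p}}{\tau+t}\,dt=C_p\,\eta\,\tau^{-\gamma_p}.
$$
By (F3), $\|b_0\|_{\dot B}<\delta$ when $\eta$ is small.

### Step 6. Split the solution

For small $\eta$, (6) gives the mild solution
$$
b=e^{t\Delta}b_0+B(b,b),\qquad\|b\|_{X_p}\le C_p\|b_0\|_{\dot B}\le C_p'\,\eta .
$$
Estimate (3) is now (5) with $r_1=r_2=p$, since $0\le\frac2p-\frac1r<\frac13$ is exactly the stated range of $r$.

Put $a=v-b$ and $d=w-b$. By (7),
$$
d=(e^{t\Delta}a_0-g)+\mathcal Ld,\qquad\text{where }\ \mathcal Lf=B(f,w)+B(b,f).\tag{15}
$$
Define $\ell$ by $\frac1\ell+\frac1p=\frac12$. Since $p<6$, we have $\ell>3$, so $e^{t\Delta}a_0-g\in X_p\cap X_\ell$ by (14). By (5), $\mathcal L$ has norm at most $C_p(\varepsilon+\eta)$ on both $X_p$ and $X_\ell$. This is at most $\frac12$ for small $\varepsilon$ and $\eta$. The Neumann series
$$
d=\sum_{k\ge0}\mathcal L^k(e^{t\Delta}a_0-g),
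$$
valid in $X_p$, therefore also converges in $X_\ell$. Thus $d\in X_\ell$.

By Hölder's inequality, $S=d\otimes w+b\otimes d$ satisfies $\|S(t)\|_2\le Ct^{-\gamma_\ell-\gamma_p}=Ct^{-1/4}$. The field $\mathcal Ld$ is the Duhamel solution of the heat equation with zero datum and source $-\mathbb P\operatorname{div}S$. The energy inequality gives
$$
\|\mathcal Ld(t)\|_2^2+\int_0^t\|\nabla\mathcal Ld\|_2^2\,d\tau\le\int_0^t\|S\|_2^2\,d\tau\le Ct^{1/2}.
$$
Since $a=u+d$, equation (15) now yields
$$
z:=a-e^{t\Delta}a_0=u-g+\mathcal Ld\in\mathcal E .
$$
This contains (1). For $r,q$ as in (2), the Gagliardo–Nirenberg inequality gives $\|z\|_r^q\le C\|z\|_2^{q-2}\|\nabla z\|_2^2$. Hence
$$
\int_0^t\|z\|_r^q\,d\tau\le Ct^{\frac{q-2}4}\,t^{\frac12}=Ct^{q/4},
$$
which is (2). This proves (B). ∎

## 5. A by-product: rotated self-similarity

Fix a skew-symmetric $3\times3$ matrix $J$, and put $Q_\mu=e^{2(\log\mu)J}$. Now call $f$ invariant if
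$$
f(x,t)=\mu\,Q_\mu^{-1}f(\mu Q_\mu x,\mu^2t)\qquad\text{for all }\mu\in\Lambda .
$$
These are the rotated SS and rotated DSS fields of [5], where $L^3_w$ data are treated. For Besov data, [7, §4.4] reports that the splitting lemma could not be extended to this symmetry, and asks whether a construction is possible.

**Corollary.** *The Theorem holds for this notion of invariance.*

*Proof.* Define the profile by $F(y,s)=e^{s/2}e^{-sJ}f(e^{s/2}e^{sJ}y,e^s)$. Again $f$ is invariant exactly when $F$ is periodic. Rotations commute with $e^{t\Delta}$, $\mathbb P$, the curl and the nonlinearity. They act strongly continuously on $L^r$, and they preserve $\Gamma_t$ and the norms we use.

The only change in the proof is therefore that $AF$ becomes $AF+JF-(Jy)\cdot\nabla F$. The added operator has smooth coefficients. It is skew-symmetric on test fields, because $J$ is skew-symmetric and $\operatorname{div}(Jy)=0$. So (10) is unchanged, and Steps 1–6 apply as written. ∎
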